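\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\clP}{\mathcal{P}}
\newcommand{\clQ}{\mathcal{Q}}
\newcommand{\clX}{\mathcal{X}}
\newcommand{\clN}{\mathcal{N}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\WDD}{\mathrm{WDD}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{Minimax Robust Quickest Change Detection\\ Without Joint Stochastic Boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quickest change detection is studied under the Lorden criterion when the distributions before and after the change are only known to lie in given classes. The exact minimax solution of Unnikrishnan, Veeravalli and Meyn requires the classes to be jointly stochastically bounded. Without that condition, the general results available give only the leading behavior of the minimax delay. In this paper the minimax delay is determined explicitly, up to an additive error that vanishes with the false alarm rate. Under compactness, moment and nonarithmeticity conditions, the result covers weakly stochastically bounded classes and all finite classes. On a finite alphabet it covers an arbitrary pre-change class against finitely many disjoint convex post-change classes. The CUSUM test is also shown to remain exactly minimax, at small false alarm rates, under a condition strictly weaker than joint stochastic boundedness. This conclusion does not extend to all convex classes: in an example, every CUSUM test designed for a pair from the classes exceeds the minimax delay by an arbitrarily large constant.
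\end{abstract}

\section{Introduction}
A quickest change detection procedure watches a sequence of observations and must signal a change in their distribution promptly, while raising few false alarms. When both distributions are known, Page's CUSUM test \cite{page} is exactly optimal under the criterion of Lorden \cite{lorden71}, as Moustakides proved \cite{mous}. Often each distribution is only known to belong to an uncertainty class. One then asks for the least worst-case delay $V(\alpha)$ among rules whose false alarm rate is at most $\alpha$ throughout the pre-change class.

Unnikrishnan, Veeravalli and Meyn \cite{uvm} solved this problem for classes that are jointly stochastically bounded (JSB). Such classes contain a pair of least favorable distributions (LFDs), and the CUSUM test for that pair is minimax. The result was extended to time-varying distributions in \cite{mf19}. The JSB condition is restrictive, however. Molloy and Ford \cite{mf17} introduced weak stochastic boundedness (WSB), which convex classes typically satisfy, and proved first-order optimality of the CUSUM test under it. This gives $V(\alpha)\sim|\log\alpha|/I$, where $I$ is the least Kullback--Leibler divergence between the classes. Their condition underlies the treatment of mean constraints in \cite{lv} and of Wasserstein balls in \cite{xlv}. Recently Ram and Ramdas \cite{rr} proved a first-order lower bound for arbitrary classes and matched it for bounded observations with a change in mean.

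A related line of work concerns a known pre-change distribution and several alternatives. Two-sided alternatives are treated in \cite{drag94,drag97,hm}, and we claim no priority for that special case. For finitely many alternatives, Fellouris and Sokolov \cite{fs} prove optimality up to a bounded term. In a multichannel Wiener model, the gap between the bounds of \cite{zrh} vanishes when there is a single weakest signal, and is bounded when the signals are equally strong. Composite pre-change hypotheses are studied asymptotically in \cite{mei,laixing}.

We prove three results.
\begin{enumerate}
\item The CUSUM test is exactly minimax for small $\alpha$ under a condition that lies strictly between JSB and WSB (Theorem~\ref{thm:exact}).
\item For a much wider family of classes, which need not satisfy WSB,
\[
V(\alpha)=\frac{|\log\alpha|+K}{I}+o(1),
\]
with an explicit constant $K$ (Theorem~\ref{thm:main}). When each pre-change distribution has at most one alternative at divergence $I$, the minimax delay is within $o(1)$ of the delay of the hardest problem with \emph{known} distributions.
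\item For convex classes, the CUSUM tests of all pairs from the classes can miss $V(\alpha)$ by a constant (Proposition~\ref{prop:fail}). The second result therefore needs a different test.
\end{enumerate}
To our knowledge, the constant term was not previously known for general convex classes or general finite classes.

Section~\ref{sec:prob} formulates the problem and Section~\ref{sec:rob} states the results. Examples follow in Section~\ref{sec:ex} and closing remarks in Section~\ref{sec:con}. The proofs are in the appendix.

\section{Problem Statement}\label{sec:prob}
The observations $X_1,X_2,\ldots$ are independent and take values in $\clX$. They have law $P\in\clP_0$ before an unknown time $\lambda$, and law $Q\in\clP_1$ from time $\lambda$ on. We write $\E_\lambda^{P,Q}$ for the corresponding expectation, $\Prob_P$ and $\E_P$ when all observations have law $P$, and $Pf=\int f\,dP$. A rule is a stopping time $\tau\ge1$ of the observations. Its worst-case detection delay is
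\[
\WDD^{P,Q}(\tau)=\sup_{\lambda\ge1}\operatorname{ess\,sup}\E_\lambda^{P,Q}\big[(\tau-\lambda+1)^+\mid X_1,\ldots,X_{\lambda-1}\big].
\]
The robust Lorden problem of \cite{uvm} is
\begin{equation}\label{eq:prob}
V(\alpha)=\inf\Big\{\sup_{P\in\clP_0,\,Q\in\clP_1}\WDD^{P,Q}(\tau):\ \inf_{P\in\clP_0}\E_P\tau\ge1/\alpha\Big\}.
\end{equation}
A rule that meets the constraint is called feasible. The value for the singleton classes $\{P\},\{Q\}$ is denoted by $V_{P,Q}(\alpha)$. Clearly $V\ge V_{P,Q}$ for every pair in $\clP_0\times\clP_1$.

A \emph{score} is a measurable function $g:\clX\to[-\infty,\infty)$. It defines a random walk, a CUSUM statistic and a CUSUM test with threshold $h>0$:
\[
S_n=\sum_{i\le n}g(X_i),\qquad W_0=0,\quad W_n=(W_{n-1}+g(X_n))^+,\qquad \tau_h^g=\inf\{n:W_n\ge h\}.
\]
The statistic is monotone in its initial value, so $\WDD^{P,Q}(\tau_h^g)=\E_Q\tau_h^g$ for all $P$ and $Q$. We put $T_x=\inf\{n\ge0:S_n\ge x\}$ and denote the overshoot by $R_x=S_{T_x}-x$.

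\section{Robust change detection}\label{sec:rob}
\subsection{Least Favorable Distributions}
We begin with a single pair $Q\ll P$, with score $\xi=\log(dQ/dP)$ and $I=\KL(Q\|P)>0$. The pair is \emph{regular} if, under $Q$, the variable $\xi$ is nonarithmetic and has a finite second moment. For a regular pair define
\begin{gather*}
\beta=\sum_{n\ge1}\frac{\E_QS_n^-}{n},\qquad \rho=\frac{Q\xi^2}{2I}-\beta,\qquad \zeta=\frac1I\exp\Big(-\sum_{n\ge1}\frac{\E_Qe^{-S_n^+}}{n}\Big),\\
\kappa(P,Q)=\rho-\beta+\log(I\zeta^2).
\end{gather*}
We use the following classical facts \cite{wood,sieg}, \cite[Sec.~8.2]{tnb}, none of which requires $P\ll Q$. Under $Q$, the mean of $\sup_{n\ge0}(-S_n)$ is $\beta$. As $x\to\infty$, $R_x$ converges in law to a continuously distributed variable $R_\infty$, with $\E_QR_x\to\E R_\infty=\rho$ and $\E e^{-R_\infty}=\zeta$. As $h\to\infty$,
\begin{equation}\label{eq:classic}
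\E_Q\tau_h^\xi=\frac{h+\rho-\beta}{I}+o(1),\qquad \E_P\tau_h^\xi\sim\frac{e^h}{I\zeta^2}.
\end{equation}

Our lower bounds rest on a refinement of the theorem of Moustakides. It shows that a rule can come close to the CUSUM test only by stopping when the CUSUM statistic is large.

\begin{lemma}\label{lem:mous}
Let $Q\ll P$, $Q\ne P$ and $h>0$. Put $D=\E_Q\tau_h^\xi$ and $\Gamma=\E_P\tau_h^\xi$. If $\WDD^{P,Q}(\tau)\le D$, then $\E_P\tau<\infty$ and
\[
\E_P\tau\le\Gamma\,\E_P\min\{1,(1+D)e^{W_\tau-h}\}.
\]
If $\WDD^{P,Q}(\tau)<D$, then $\E_P\tau<\Gamma$.
\end{lemma}

With \eqref{eq:classic}, this gives $V_{P,Q}(\alpha)=(|\log\alpha|+\kappa(P,Q))/I+o(1)$ for a regular pair.

Now let $(P^*,Q^*)\in\clP_0\times\clP_1$ have score $\xi$ and divergence $I$. Let $F^*$ and $G^*$ be the laws of $\xi$ under $P^*$ and $Q^*$. The JSB condition says that the law of $\xi$ is stochastically smaller than $F^*$ under every $P\in\clP_0$, and stochastically larger than $G^*$ under every $Q\in\clP_1$. The WSB condition says only that
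\[
Pe^\xi\le1\quad(P\in\clP_0),\qquad Q\xi\ge I\quad(Q\in\clP_1).
\]
For convex classes, a pair minimizing the divergence satisfies WSB provided that $P\ll P^*$ and $\KL(Q\|P^*)<\infty$ throughout the classes. The first inequality follows by differentiating the divergence along the segment from $P^*$ to $P$. The second is Csisz\'ar's projection inequality \cite{csi}.

We interpolate between these conditions. For a signed measure $\mu$ on $\mathbb R$, let $\|\mu\|=\int(1+x^2)\,|\mu|(dx)$.

\textit{Definition 1 (Near Stochastic Boundedness):} The classes are \emph{nearly stochastically bounded} by $(P^*,Q^*)$ if there is a constant $C<\infty$ with the following property. Under each $P\in\clP_0$ the law of $\xi$ is stochastically smaller than some law $F$ on $[-\infty,\infty)$, and under each $Q\in\clP_1$ it is stochastically larger than some law $G$ on $\mathbb R$ with finite mean, such that
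\begin{equation}\label{eq:nsb}
\|e^xF-G^*\|\le C\Big(1-\int e^x\,dF\Big),\qquad \|G-G^*\|\le C\Big(\int x\,dG-I\Big).
\end{equation}

Since $e^xF^*=G^*$, the case $C=0$ is JSB. For any $C$ the condition implies WSB. It allows the stochastic ordering to be violated by an amount proportional to the slack in the WSB inequalities.

\subsection{Exact optimality of the CUSUM test}
\begin{theorem}\label{thm:exact}
Suppose that:
\begin{enumerate}
\item[(i)] the pair $(P^*,Q^*)\in\clP_0\times\clP_1$ is regular;
\item[(ii)] the classes are nearly stochastically bounded by $(P^*,Q^*)$.
\end{enumerate}
Then there is $h_0$ such that, for all $h>h_0$, the test $\tau_h^\xi$ attains the infimum in \eqref{eq:prob} with $\alpha=1/\E_{P^*}\tau_h^\xi$. Under JSB one can take $h_0=0$, and (i) can be weakened to $P^*\ne Q^*\ll P^*$.
\end{theorem}

The last sentence recovers \cite[Theorem III.2]{uvm} for positive thresholds, without its assumptions that $\xi$ is continuous and that $P^*$ dominates $\clP_0$.

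For finite classes, (ii) holds as soon as the WSB inequalities are strict for $P\ne P^*$ and $Q\ne Q^*$, and $P(\xi^2e^\xi)$ and $Q\xi^2$ are finite. It then holds for the convex hulls as well. This is close to necessary. If $Q\xi<I$, the strong law shows that the delay under $Q$ exceeds the delay under $Q^*$ for large $h$. If $Pe^\xi>1$, Cram\'er's theorem gives $\E_P\tau_h^\xi=O(e^{\theta h})$ for some $\theta<1$.

\subsection{Asymptotic analysis of the minimax delay}
From now on let $I=\inf\{\KL(Q\|P):P\in\clP_0,\,Q\in\clP_1\}$, and call a pair \emph{closest} if it attains this infimum. The following lower bound requires no structure of the classes.

\begin{theorem}\label{thm:lower}
Let $(P,Q_1),\ldots,(P,Q_J)$ be distinct regular closest pairs. Then, as $\alpha\to0$,
\[
I\,V(\alpha)\ge|\log\alpha|+\log\sum_{j=1}^Je^{\kappa(P,Q_j)}-o(1).
\]
\end{theorem}

Our main result is that the best such bound is attained. Define
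\begin{equation}\label{eq:K}
K=\sup_{P\in\clP_0}\ \log\sum_{Q\in\clP_1:\ \KL(Q\|P)=I}e^{\kappa(P,Q)},
\end{equation}
where an empty sum is zero.

\begin{theorem}\label{thm:main}
Suppose that:
\begin{enumerate}
\item[(i)] $\clX$ is Polish, $\clP_0$ is weakly compact, and $\clP_1$ is the union of disjoint weakly compact sets $\clQ_1,\ldots,\clQ_J$. Also $0<I<\infty$, and the log-likelihood ratio of every closest pair is nonarithmetic.
\item[(ii)] For each $j$ there are scores $g_\theta$, indexed by a compact metric space $\Theta_j$, with $e^{g_\theta(x)}$ jointly continuous in $(\theta,x)$, such that
\[
\inf_{\theta\in\Theta_j,\,Q\in\clQ_j}Qg_\theta\ge I,\qquad \lim_{y\to\infty}\ \sup_{\theta\in\Theta_j,\,Q\in\clQ_j}Q\big(g_\theta^2\ind\{g_\theta>y\}\big)=0.
\]
\item[(iii)] For some $c\in(0,1]$ and each $j$, there are estimators $\hat\theta_N^j(X_1,\ldots,X_N)\in\Theta_j$, each taking finitely many values, such that
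\[
\lim_{N\to\infty}\ \sup_{P\in\clP_0}\Prob_P\Big(\int\exp(g_{\hat\theta_N^j})\,dP>1+N^{-c}\Big)=0.
\]
\end{enumerate}
Then every closest pair is regular, $K$ is finite, and
\begin{equation}\label{eq:main}
V(\alpha)=\frac{|\log\alpha|+K}{I}+o(1)\qquad(\alpha\to0).
\end{equation}
If $J=1$, then $V(\alpha)=\sup_{P,Q}V_{P,Q}(\alpha)+o(1)$.
\end{theorem}

Under WSB we take $J=1$ and the single score $\xi$. Condition (iii) is then automatic, and (ii) asks only that $e^\xi$ be continuous and that $(\xi^+)^2$ be uniformly integrable over $\clP_1$. Other situations covered by the theorem are given in Section~\ref{sec:ex}.

\subsubsection*{The test}
Choose continuous functions $f_i$, with $|f_i|\le1$, such that $d(\mu,\nu)=\sum_{i\ge1}2^{-i}|\mu f_i-\nu f_i|$ metrizes weak convergence. Given a large target delay $D$, put
\[
m=\lceil\sqrt D\,\rceil,\qquad r=m^{-1/4},\qquad N=\lceil D^{2/c}\rceil.
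\]
The \emph{window} at time $n$ is $X_{n-m+1},\ldots,X_n$, and $\pi_n$ is its empirical distribution. At time $N$ form the scores $g_j=g_{\hat\theta_N^j}-D^{-2}$ and start their CUSUM statistics $W^j$ from zero. Define
\begin{align*}
h_j(Q)&=\sup\{x>0:\E_Q\tau_x^{g_j}\le D\},\\
H_j(\pi)&=\inf\{h_j(Q):Q\in\clQ_j,\ d(\pi,Q)<2r\},
\end{align*}
where $g_j$ is held fixed in the expectation and $\inf\emptyset=\infty$. The function $H_j$ is upper semicontinuous, hence measurable. The test $\hat\tau_D$ stops at the first $n$ such that either
\begin{enumerate}
\item[(a)] $m\le n\le N+m$ and $d(\pi_n,\clP_1)<2r$; or
\item[(b)] $n\ge N+m$ and, for some $j$, both $W_n^j\ge H_j(\pi_n)$ and $\sum_{i=n-m+1}^ng_j(X_i)^+\le ID/2$.
\end{enumerate}
Rule (a) keeps watch while the scores are being learned. Rule (b) uses the largest threshold that gives delay at most $D$ under every distribution resembling the recent data. We show that, as $D\to\infty$,
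\begin{equation}\label{eq:perf}
\sup_{P,Q}\WDD^{P,Q}(\hat\tau_D)\le D+o(1),\qquad \inf_P\E_P\hat\tau_D\ge(1-o(1))e^{ID-K}.
\end{equation}

Learning from pre-change data is a familiar device \cite{ps,laixing}, as are data-dependent CUSUM thresholds \cite{oal}. The reason this particular threshold works is that the data preceding a false alarm under $P$ resemble the tilted law $e^{g_j}P$. Such alarms matter only when the tilted law is near $\clP_1$, and in that case the threshold is asymptotically at least that of the optimal test for a closest pair.

\section{Some examples}\label{sec:ex}
\subsection{Gaussian observations}
Let $\clP_0=\{\clN(0,1)\}$ and $\clP_1=\{\clN(\theta,\theta):1\le\theta\le3\}$, so that the variance grows with the mean. The closest pair has $\theta=1$ and $\xi(x)=x-1/2$. Normal laws with different variances are not stochastically ordered, so JSB fails. The law $G$ of $\xi$ has mean $I+\theta-1$, and $\|G-G^*\|=O(\theta-1)$. By Theorem~\ref{thm:exact}, the CUSUM test is exactly minimax for small $\alpha$.

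If instead $\clP_1=\{\clN(\theta,1):\theta_0\le|\theta|\le\theta_1\}$ with $\theta_0>0$, Theorem~\ref{thm:main} applies with $J=2$. Ignorance of the sign costs $(\log2)/I+o(1)$. For means on a circle about the origin in the plane, Theorem~\ref{thm:lower} applies with every $J$, so $IV(\alpha)-|\log\alpha|\to\infty$. Some finiteness assumption on $\clP_1$ is therefore needed for an expansion of the form \eqref{eq:main}.

\subsection{Bounded observations with a change in mean}
Let $\clP_0$ and $\clP_1$ consist of all laws on $[0,1]$ with mean at most $a$ and at least $b$, respectively, where $0<a<b<1$. Put
\[
e^{\xi(x)}=(1-x)\frac{1-b}{1-a}+x\,\frac ba.
\]
This function is increasing and affine, and $\xi$ is strictly concave. Hence WSB holds, and the only closest pair consists of the Bernoulli laws with parameters $a$ and $b$. Suppose that $\xi(1)/\xi(0)$ is irrational. Then the minimax delay over these nonparametric classes equals the optimal delay for the two known Bernoulli laws, up to $o(1)$.

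\subsection{Finite classes and finite alphabets}
Formula \eqref{eq:main} holds for \emph{all} disjoint finite classes on a Polish space, provided that $I<\infty$ and the closest pairs are regular. Take each $\clQ_j$ to be a singleton $\{Q_j\}$. To each $P$ assign the log-likelihood ratio if $(P,Q_j)$ is closest. Otherwise assign a bounded score with $Pe^g=1$ and $Q_jg\ge I$, which exists by the Donsker--Varadhan formula. The estimator picks the member of $\clP_0$ nearest to the empirical distribution. Finitely many Borel functions can be made continuous by refining the Polish topology \cite[Sec.~13]{kech}, so (ii) and (iii) hold.

Next let $\clX$ be finite and let all distributions have full support. Let $\clP_0$ be \emph{any} compact set, and let $\clQ_1,\ldots,\clQ_J$ be disjoint compact convex sets that do not meet $\clP_0$. Take
\[
\Theta_j=\{g\in[-b,b]^{\clX}:Qg\ge I\text{ for all }Q\in\clQ_j\}
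\]
with $b$ large. If $Q_P$ minimizes $\KL(\cdot\|P)$ over $\clQ_j$, then $g=\log(Q_P/P)$ belongs to $\Theta_j$ by \cite{csi}, and $Pe^g=1$. Minimizing the empirical mean of $e^g$ over $\Theta_j$ gives (iii) with $c=1/3$. Thus \eqref{eq:main} holds whenever the closest pairs are nonarithmetic.

\subsection{Convex classes on which the CUSUM test fails}
It is natural to hope that Theorem~\ref{thm:exact} extends to all compact convex classes, perhaps with LFDs that depend on $\alpha$. This is false. Let $(P_1,Q_1)$ be a regular pair with full support on a finite alphabet. Add a blank symbol $\circ$, fix $\sigma\in(0,1)$, and put
\[
P_t=(1-t)\delta_\circ+tP_1,\qquad Q=(1-\sigma)\delta_\circ+\sigma Q_1.
\]
Let $\clP_0=\{P_t:0\le t\le1\}$ and $\clP_1=\{Q\}$. This models a sensor whose reporting rate before the change is unknown.

\begin{proposition}\label{prop:fail}
For these classes, every feasible CUSUM test with score $\log(dQ/dP_t)$, $0<t<1$, has delay at least
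\[
V(\alpha)+\frac{\log(1/\sigma)}{I}-o(1).
\]
The error term is uniform in $t$ and in the threshold.
\end{proposition}

\section{Conclusion}\label{sec:con}
Without joint stochastic boundedness, the robust Lorden problem can still be solved to within a vanishing error. Under the conditions of Theorem~\ref{thm:main}, the delay is determined by the closest pairs alone. Their constants combine by a maximum on the pre-change side and by a sum on the post-change side. The ordinary CUSUM test stays exactly minimax somewhat beyond JSB, but not for all convex classes.

We have not found an exactly minimax rule for general classes, and we have not treated arithmetic closest pairs. The test $\hat\tau_D$ is designed to identify the minimax delay, and we make no claim about its performance at moderate $\alpha$. The Pollak and Bayesian problems with an uncertain pre-change distribution, raised in \cite{uvm}, are not addressed here.

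\appendix
\subsection{Proof of Lemma \ref{lem:mous}}
The method is that of \cite{mous}; we keep the terminal term in the optimal stopping bound. Expectations are under $P$ unless indicated. Put
\[
L_n=e^{\xi(X_n)},\quad Z_n=e^{W_n},\quad B=e^h,\quad A_0=1,\quad A_n=(1-Z_{n-1}L_n)^+.
\]
Then $Z_n=\sum_{k\le n}A_kL_{k+1}\cdots L_n$. Let $a(z)=\E(1-zL_1)^+$ and $\phi(z)=Da(z)-z$, a decreasing function.

Let $\tau$ be bounded, with $\Delta=\WDD^{P,Q}(\tau)\le D$. A change of measure gives
\[
\E\sum_{n<\tau}Z_n=\sum_{k\ge0}\E_{k+1}^{P,Q}[A_k(\tau-k)^+]\le\Delta\,\E\sum_{k<\tau}A_k\le\Delta\Big(1+\E\sum_{n<\tau}a(Z_n)\Big).
\]
Therefore
\begin{equation}\label{eq:phi}
\E\sum_{n<\tau}\phi(Z_n)\ge-\Delta.
\end{equation}
Let $v_0(z)\le\Gamma$ and $v_1(z)\le D$ be the means of $\tau_h^\xi$ under $P$ and $Q$ when $Z_0=z\in[1,B)$. For this rule, $A_k>0$ implies $Z_k=1$ when $k\ge1$, and the last $A_k$ vanishes. The same computation therefore gives the identity
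\begin{equation}\label{eq:phi2}
\E_z\sum_{n<\tau_h^\xi}\phi(Z_n)=-zv_1(z).
\end{equation}

For $c\in\mathbb R$, let $U(z)$ be the supremum of $\E_z\sum_{n<\nu}(c+\phi(Z_n))$ over stopping times $0\le\nu\le\tau_h^\xi$, and set $U=0$ on $[B,\infty)$. Then
\[
U=\ind_{[1,B)}f^+,\qquad f(z)=c+\phi(z)+\E_zU(Z_1).
\]
By value iteration, $U$ and $f$ are nonincreasing in $z$. They are continuous in $c$, and $f(B)\to\pm\infty$ as $c\to\pm\infty$. Choose $c$ with $f(B)=0$. Then $U=f$ on $[1,B)$ and $U\ge f$ everywhere.

By \eqref{eq:phi2}, $U(z)=cv_0(z)-zv_1(z)$ on $[1,B)$. Since $U\ge0$ and $v_1\ge1$, letting $z\uparrow B$ gives $c\ge B/\Gamma$. The inequality $U\ge f$ yields $\E\sum_{n<\tau}(c+\phi(Z_n))\le U(1)-\E U(Z_\tau)$. Combining this with \eqref{eq:phi} and $U(1)=c\Gamma-D$, we get
\begin{equation}\label{eq:ver}
\E\tau\le\E[\Gamma-U(Z_\tau)/c]-(D-\Delta)/c.
\end{equation}
Truncating a rule does not increase its delay. So, by monotone and bounded convergence, \eqref{eq:ver} extends to unbounded $\tau$, and $\E\tau\le\Gamma-(D-\Delta)/c$.

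Finally, starting from $z<B$, the process reaches $B$ before returning to $1$ with probability at most $z/B$. Hence $\Gamma-v_0(z)\le\Gamma z/B$, and
\[
\Gamma-U(z)/c\le\Gamma\min\{1,(1+D)z/B\}
\]
for all $z\ge1$. Substituting in \eqref{eq:ver} proves the lemma.\hfill$\square$

\subsection{Random walk estimates}
We use three standard tools.
\begin{itemize}
\item \emph{Ville's inequality.} If $Pe^g\le1$, then $\Prob_P(\sup_nS_n\ge x)\le e^{-x}$. Since $W_n$ has the law of $\max_{i\le n}S_i$, also $\Prob_P(W_n\ge x)\le e^{-x}$.
\item \emph{Lorden's inequality} \cite{lorden70}. For positive drift and $x>0$, $\E R_x\le\E(S_1^+)^2/\E S_1$.
\item \emph{Restarting.} Suppose that the data are cut into consecutive i.i.d.\ attempts of mean length $\mu$, each failing with probability $q$. If a rule has stopped by the end of the first success, its mean is at most $\mu/(1-q)$, by Wald's identity.
\end{itemize}
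The next lemma is a simple form of uniform renewal theory; compare \cite{bf}.

\begin{lemma}\label{lem:rw}
Fix $b\ge1$ and consider increment laws $G$ with $\int\min(x,b)\,dG\ge1/b$.
\begin{enumerate}
\item[(a)] The expected numbers of visits of $S_n$ and of $W_n$ to an interval of length $\ell$ are at most $C_b(1+\ell)$. Also, for $x>0$ and $y\ge0$,
\[
\Prob(y<R_x\le y+\ell)\le C_b(1+\ell)\,G((y,\infty)).
\]
\item[(b)] Let such laws $G_k$ converge weakly to the law of $\xi$ under $Q$, for a regular pair $(P,Q)$, and let $x_k\to\infty$. Then $\limsup_k\E_{G_k}e^{-R_{x_k}}\le\zeta$. If $(x^+)^2$ is uniformly integrable over the $G_k$, then also $\limsup_k\E_{G_k}R_{x_k}\le\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Wald's identity for the truncated walk, the mean time to exceed $\ell$ is at most $b(\ell+b)$. This bounds the expected number of strict ascending ladder heights in any interval of length $\ell$. The pieces of the path between ladder epochs are i.i.d., with mean length at most $b^2$. Decomposing at these epochs bounds the expected number of visits by $b^3(\ell+b)$, both for $S_n$ and for $\max_{i\le n}S_i$. The latter has the law of $W_n$. For the overshoot bound, note that the final increment exceeds $y$ and that, given its size, the previous position lies in an interval of length $\ell$.

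(b) Let $G$ be the limit law. Let $0\le f\le1$ be continuous and vanish on $[a,\infty)$, and put $\psi_k(y)=\E_{G_k}f(R_y)$. Fix a large $z$. By the Markov property at time $T_{x_k-z}$,
\[
\psi_k(x_k)=\E\psi_k(Y),\qquad Y=z-R_{x_k-z}\le z.
\]
The event $\{Y<-a\}$ contributes nothing. By (a),
\[
\limsup_k\Prob(-a\le Y<z/2)\le C_b(1+z+a)\,G([z/2,\infty)),
\]
which tends to zero as $z\to\infty$.

If $y_k\to y>0$, couple the walks so that their increments converge almost surely. The overshoots then converge unless $R_y=0$ for the limit walk. Hence
\[
\limsup_k\sup_{z/2\le y\le z}\psi_k(y)\le\sup_{y\ge z/2}\big[\E_Gf(R_y)+\Prob_G(R_y=0)\big].
\]
As $z\to\infty$ the right side tends to $\E f(R_\infty)$, because $R_\infty$ has no atom. Thus $\limsup_k\psi_k(x_k)\le\E f(R_\infty)$.

The first claim follows by uniform approximation of $e^{-x}$. The second follows by truncation, since (a) gives $\E[R_x;R_x>a]\le2C_b\sum_{i\ge a}(i+1)G_k((i,\infty))$ for integer $a$, and this is uniformly small for large $a$.
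\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}
Write $\tau=\tau_h^\xi$. By Lemma~\ref{lem:mous}, no feasible rule has smaller delay at $(P^*,Q^*)$. It remains to show that $\E_Q\tau\le\E_{Q^*}\tau$ and $\E_P\tau\ge\E_{P^*}\tau$ throughout the classes. The time $\tau$ is nonincreasing in each increment. By a monotone coupling, it suffices to prove these inequalities for increments with the laws $G$ and $F$ of Definition~1. This already settles the JSB case.

\emph{Step 1: Mean stopping times for the LFDs.}
Let $v_1(w)$ and $v_0(w)$ be the means of $\tau$ under $G^*$ and $F^*$ when $W_0=w\in[0,h)$. Extend them by $v_i(w)=v_i(0)$ for $w<0$ and $v_i(w)=0$ for $w\ge h$. With $\Gamma=v_0(0)$ and $s=1/(I\zeta)$, define
\[
\varphi_1(w)=Iv_1(w)-(h-w)-\rho,\qquad \varphi_0(w)=e^{-w}(\Gamma-v_0(w))-s.
\]
Let $M=\sup_n(-S_n)$. For $0\le w<h$, Wald's identity under $G^*$ gives
\[
\E[R_{h-w};M\le w]-\E(M-w)^+\le Iv_1(w)-(h-w)\le\E R_{h-w}.
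\]
Let $\nu$ be the first $n\ge1$ with $w+S_n\notin(0,h)$. The Markov property and a change of measure give
\[
\Gamma-v_0(w)=\Gamma e^{w-h}\,\E_{G^*}\big[e^{-R_{h-w}};\,w+S_\nu\ge h\big]-\E_{F^*}\nu.
\]
Here $\E_{F^*}\nu=O(1+w)$, since the drift is negative. By these formulas and \eqref{eq:classic}, both $\varphi_i$ are bounded on $[0,h)$, uniformly in $h$, and tend to zero when $w$ and $h-w$ both tend to infinity. Outside $[0,h)$, $\varphi_0$ is bounded and $\varphi_1$ is affine with slope one on each side.

Put $\Lambda=[0,2y)\cup(h-2y,h)$. Treating $|x|\le y$ and $|x|>y$ separately, we obtain, for $h>4y$, $w\in[0,h)$, $x\in\mathbb R$ and $i=0,1$,
\begin{equation}\label{eq:layer}
|\varphi_i(w+x)|\le\big(\epsilon(y)+C_1\ind_\Lambda(w)\big)(1+x^2),
\end{equation}
where $\epsilon(y)\to0$ as $y\to\infty$. Fix $y$ with $C\epsilon(y)\le\min(1,s)/2$. The constants below do not depend on $h$, $F$ or $G$.

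\emph{Step 2: Delay.}
Let $\delta=\int x\,dG-I\ge0$. If $\delta>1$, then \eqref{eq:nsb} and Lorden's inequality give $\E_G\tau\le(h+O(1))/(I+1)$. This is less than $v_1(0)$ for large $h$.

Let $\delta\le1$. Summing the drift of $v_1(W_n)+n$ up to time $\tau$, and using \eqref{eq:nsb} and \eqref{eq:layer},
\begin{align*}
I(\E_G\tau-v_1(0))&=\E_G\sum_{n<\tau}\Big(-\delta+\int\varphi_1(W_n+x)\,(G-G^*)(dx)\Big)\\
&\le\delta\,\E_G\sum_{n<\tau}\big(-\tfrac12+CC_1\ind_\Lambda(W_n)\big).
\end{align*}
These laws $G$ have bounded second moments and mean at least $I$. So the expected time in $\Lambda$ is bounded, by Lemma~\ref{lem:rw}(a), whereas $\E_G\tau\ge h/\int x^+dG$. The right side is nonpositive for large $h$.

\emph{Step 3: False alarms.}
Let $\delta=1-\int e^xdF\ge0$. We may assume that $\E_F\tau<\infty$, so that $\delta<1$. Let $\hat F=e^xF/(1-\delta)$. Summing the drift of $v_0(W_n)+n$ gives
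\begin{align*}
\E_F\tau-\Gamma&=\E_F\sum_{n<\tau}e^{W_n}\Big(s\delta+\int\varphi_0(W_n+x)\,(G^*-e^xF)(dx)\Big)\\
&\ge\delta\,\E_F\sum_{n<\tau}e^{W_n}\big(\tfrac s2-CC_1\ind_\Lambda(W_n)\big).
\end{align*}
Split the path into cycles at the zeros of $W$, and change measure within a cycle. With $\nu$ as above for $w=0$, the last expectation is a positive multiple of
\[
\sum_{n\ge0}(1-\delta)^n\Big[\tfrac s2\,\Prob_{\hat F}(\nu>n)-CC_1\Prob_{\hat F}(\nu>n,\,S_n\in\Lambda)\Big].
\]
We have $\|\hat F-G^*\|=O(\delta)$ as $\delta\to0$. For small $\delta$, the negative terms therefore have a bounded sum, by Lemma~\ref{lem:rw}(a). As $\delta\to0$ and $h\to\infty$, the positive terms have a sum tending to infinity, by Fatou's lemma and the fact that $\Prob_{G^*}(S_n>0\text{ for all }n\ge1)>0$. So there is $\delta_1>0$ such that $\E_F\tau\ge\Gamma$ for $\delta\le\delta_1$ and large $h$.

If $\delta>\delta_1$, then for any $n_0$ a cycle reaches $h$ with probability at most
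\[
e^{-h}\sum_n(1-\delta)^n\Prob_{\hat F}(T_h=n)\le e^{-h}\Big[(1-\delta_1)^{n_0}+\frac{\|e^xF\|}{h^2}\sum_{n\le n_0}n^3\Big].
\]
This is $o(e^{-h})$ uniformly in $F$, since $\|e^xF\|\le\|G^*\|+C$. As $\E_F\tau$ is at least the reciprocal of this probability and $\Gamma=O(e^h)$, we again have $\E_F\tau\ge\Gamma$ for large $h$.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:lower}}
Let $\xi_j,S^j,W^j,T_x^j$ refer to the pair $(P,Q_j)$, and work under $P$. We first show that, for $i\ne j$,
\begin{equation}\label{eq:two}
\sup_n\Prob(W_n^i\ge x,\ W_n^j\ge x)=o(e^{-x}/x)\qquad(x\to\infty).
\end{equation}
By time reversal and symmetry, it suffices to bound $\Prob(T_x^i\le T_x^j<\infty)$. Given the past at time $n=T_x^i$, Ville's inequality bounds the conditional probability of this event by
\[
\min\{1,e^{S_n^j-x}\}\le e^{(S_n^j-x)/2}\le e^{-x}e^{(S_n^i+S_n^j)/2}.
\]
Moreover, one of the first $n$ increments of $S^i$ is at least $x/n$. Let $a=Pe^{(\xi_i+\xi_j)/2}$, which is less than one because $Q_i\ne Q_j$. By the Cauchy--Schwarz inequality,
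\[
\Prob(T_x^i\le T_x^j<\infty)\le e^{-x}\sum_{n\ge1}na^{n-1}Q_i(\xi_i\ge x/n)^{1/2}.
\]
Since $Q_i\xi_i^2<\infty$, dominated convergence shows that the sum is $o(1/x)$. This proves \eqref{eq:two}.

Let $\tau$ be feasible, with worst-case delay $D<\infty$. Lemma~\ref{lem:mous} forces $D\to\infty$ as $\alpha\to0$. By \eqref{eq:classic}, there are thresholds $h_j=ID+O(1)$ whose CUSUM tests have delays $D_j\in[D,D+o(1)]$ and mean times to false alarm $\Gamma_j\sim e^{ID-\kappa(P,Q_j)}$. By Lemma~\ref{lem:mous},
\[
\E\tau\sum_j\Gamma_j^{-1}\le\E\sum_j\min\{1,(1+D_j)e^{W_\tau^j-h_j}\}.
\]
Fix $\omega>0$ and put $x=ID-\log D-\omega$. A term with $W_\tau^j<x$ is $O(e^{-\omega})$. Since $\E\tau\le\Gamma_1$, Markov's inequality and \eqref{eq:two} bound the probability that two of the $W_\tau^j$ are at least $x$ by
\[
\omega^{-1}+\omega\Gamma_1\,o(e^{-x}/x)=\omega^{-1}+o(1).
\]
Letting $\alpha\to0$ and then $\omega\to\infty$ gives $\alpha^{-1}\sum_j\Gamma_j^{-1}\le1+o(1)$. Taking logarithms proves the theorem.\hfill$\square$

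\subsection{Proof of Theorem \ref{thm:main}}
\emph{Step 1: Reduction to \eqref{eq:perf}.}
Closest pairs exist by lower semicontinuity of the divergence. By (iii), compactness and Fatou's lemma, for each $P$ and $j$ there is $\theta\in\Theta_j$ with $Pe^{g_\theta}\le1$. If $Q\in\clQ_j$ and $(P,Q)$ is closest, then
\[
I\le Qg_\theta\le\KL(Q\|P)+\log Pe^{g_\theta}\le I.
\]
Equality in the Donsker--Varadhan inequality forces $Q=e^{g_\theta}P$. So each $\clQ_j$ contributes at most one term to the sum in \eqref{eq:K}. The pair is regular by (i), (ii) and the bound $Q(g_\theta\le-y)\le e^{-y}$. Also $\kappa\le\rho+\log I$ is bounded above, by Lorden's inequality. Hence $K$ is finite.

Theorem~\ref{thm:lower} gives the lower bound in \eqref{eq:main}. The upper bound follows from \eqref{eq:perf}, on taking $ID=|\log\alpha|+K+\epsilon$ for any $\epsilon>0$. If $J=1$, then $K$ is the supremum of $\kappa$ over the closest pairs, and the last assertion follows from the expansion of $V_{P,Q}$.

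We record two estimates. If a window is drawn i.i.d.\ from $\mu$, then $\E\,d(\pi_n,\mu)\le m^{-1/2}\le r$. The bounded differences inequality gives
\begin{equation}\label{eq:conc}
\Prob(d(\pi_n,\mu)\ge2r)\le\eta:=e^{-\sqrt m/2},
\end{equation}
and $\eta$ decays faster than any power of $D$. Next, (ii) and Lorden's inequality give $h_j(Q)\ge ID-C_0$ for all $Q\in\clQ_j$, with $C_0$ fixed. The supremum defining $h_j(Q)$ is finite, and it is attained because $\tau_x^g$ is left continuous in $x$.

\emph{Step 2: Delay.}
Let $Q\in\clQ_j$ and suppose first that $\lambda>N$, so that $g=g_j$ is determined before the change. An attempt runs a fresh CUSUM statistic with score $g$ until it reaches $h_j(Q)$. Its length $\nu$ has mean at most $D$. The attempt succeeds if its final window lies within the attempt, has $d(\pi_n,Q)<2r$, and satisfies the bound on $\sum g^+$ in (b). The statistic $W^j$ dominates the fresh one, so a success triggers (b).

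For $i\ge0$, call the block of observations numbered $im+1,\ldots,(i+2)m$ within the attempt \emph{bad} if $\sum g^+>ID/2$ over the block, or if one of its windows has $d(\pi_n,Q)\ge2r$. Write $g^+\le y+(g-y)^+$ and apply Chebyshev's inequality. By (ii) the variance of $(g-y)^+$ is uniformly small for large $y$. With \eqref{eq:conc}, this shows that a block is bad with probability $o(m/D^2)$, uniformly in $Q$ and $g$.

If block $0$ is not bad, then $\nu>2m$. So a failure requires a bad block $i$ with $\nu>im$, and $\{\nu>im\}$ is independent of block $i$. The failure probability is therefore
\[
q\le(1+D/m)\,o(m/D^2)=o(1/D).
\]
By restarting, the delay is at most $D/(1-q)=D+o(1)$, whatever the history.

If $\lambda\le N$, the first post-change window triggers (a) with probability at least $1-\eta$. Otherwise we start the attempts after time $N+m$. The delay is at most $m+\eta(N+m+2D)\le D$ for large $D$. This proves the first half of \eqref{eq:perf}.

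\emph{Step 3: Negligible false alarms.}
The classes are disjoint and compact, so for large $D$ rule (a) gives a false alarm with probability at most $(N+m)\eta\to0$. By (iii), with probability tending to one uniformly in $P$, we have $Pe^{g_j}\le(1+D^{-2})e^{-D^{-2}}\le1$ for all $j$.

Condition on the first $N$ observations and count time from $N$. Consider any sequences $D_k\to\infty$, $P_k\in\clP_0$ and $\theta_k^j\in\Theta_j$ whose scores satisfy these inequalities. We shall show that, for each $t>0$,
\begin{equation}\label{eq:exp}
\liminf_k\Prob_{P_k}\big(\text{no alarm from (b) up to time }te^{ID_k}\big)\ge\exp(-te^K).
\end{equation}
Integrating over $t$ with Fatou's lemma then gives the second half of \eqref{eq:perf}. In proving \eqref{eq:exp} we may pass to subsequences, so assume that $P_k\to P$ and $\theta_k^j\to\theta^j$. Alarms whose probability at each time is uniformly $o(e^{-ID_k})$ are \emph{negligible}: they do not affect \eqref{eq:exp}.

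Fix $j$, and now write $g_k$ for the $j$th score along the sequence. Put $\xi=g_{\theta^j}$, $a_k=P_ke^{g_k}\le1$ and $M_k=e^{g_k}P_k/a_k$. (If $a_k=0$, this score raises no alarms.) At an alarm, $W_n\ge ID_k-C_0$, while the window has $\sum g_k^+\le ID_k/2$. Hence $W_n$ equals $W_{n-m}$ plus the sum of the scores in the window. Apply Ville's inequality to $W_{n-m}$, which is independent of the window. For any measurable set $A$ of windows,
\begin{equation}\label{eq:tilt}
\Prob_{P_k}(\text{alarm from $j$ at time $n$, window in }A)\le e^{C_0-ID_k}\,a_k^m\,M_k^{\otimes m}(A).
\end{equation}
By \eqref{eq:conc}, alarms with $d(\pi_n,M_k)\ge2r$ are negligible. Every other alarm from $j$ requires
\[
W_n\ge x_k:=\inf\{h_j(Q):Q\in\clQ_j,\ d(Q,M_k)<4r\}.
\]
We may assume that $a_k$ converges and that $x_k-ID_k$ converges in $[-C_0,\infty]$. If $\lim a_k<1$, all alarms from $j$ are negligible by \eqref{eq:tilt}. If $x_k-ID_k\to\infty$, they are negligible by Ville's inequality. In the remaining case we call $j$ \emph{critical}.

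\emph{Step 4: A critical index gives a closest pair.}
Choose $Q_k\in\clQ_j$ with $d(Q_k,M_k)<4r$ and $h_j(Q_k)\le x_k+1/k$. Along a subsequence, $Q_k$ and $M_k$ converge to the same $Q\in\clQ_j$. Let $f$ be bounded and continuous, and let $\chi$ be continuous with compact support in $[0,\infty)$. By the joint continuity in (ii), we can pass to the limit in
\[
a_kM_k[f\chi(e^{g_k})]=P_k[fe^{g_k}\chi(e^{g_k})].
\]
Letting $\chi\uparrow1$ afterwards shows that $Q=e^\xi P$. In particular $Q\xi=\KL(Q\|P)\ge I$. The laws of $g_k$ under $Q_k$ and under $M_k$ both converge to the law of $\xi$ under $Q$.

For large $k$, both sequences of laws satisfy the truncated mean hypothesis of Lemma~\ref{lem:rw} with a fixed $b$. For $Q_k$ this follows from (ii). For $M_k$ it follows from weak convergence and the bound $M_k(g_k\le-y)\le e^{-y}/a_k$.

Let $x_k'=h_j(Q_k)+1/k$, so that $\E_{Q_k}\tau_{x_k'}^{g_k}>D_k$. Fix $n$. Ignoring reflections after time $n$ can only postpone the alarm. Put $\rho_k(y)=\E_{Q_k}R_y$, which equals $-y$ for $y\le0$. Wald's identity gives
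\[
(Q_kg_k)(D_k-n)\le x_k'-\E_{Q_k}W_n+\E_{Q_k}\rho_k(x_k'-W_n).
\]
Here $Q_kg_k\ge I-D_k^{-2}$. By (ii), $W_n$ is uniformly integrable under the $Q_k$, so
\[
\E_{Q_k}W_n\to\E_QW_n=nQ\xi+\E_Q\max_{0\le i\le n}(-S_i).
\]
Consequently
\[
\lim_k(ID_k-x_k)\le-n(Q\xi-I)-\E_Q\max_{0\le i\le n}(-S_i)+\limsup_k\E_{Q_k}\rho_k(x_k'-W_n).
\]
By Lorden's inequality and uniform integrability, the last term is bounded independently of $n$. The left side is finite, so letting $n\to\infty$ forces $Q\xi=I$. Thus $(P,Q)$ is closest, and hence regular. By Lemma~\ref{lem:rw}(b) the last term is at most $\rho$, and we conclude that
\begin{equation}\label{eq:thr}
\lim_k(ID_k-x_k)\le\rho-\beta.
\end{equation}

\emph{Step 5: The false alarm rate of a critical index.}
Let $p_k(n)$ be the probability under $P_k$ that some interval of observations starting among the first $n$ has score sum at least $x_k$. A change of measure gives
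\[
\Prob_{P_k}(T_y<\infty)\le e^{-y}\E_{M_k}e^{-R_y}\qquad(y>0).
\]
The variables $e^{g_k}$ are uniformly integrable under the $P_k$, because they converge in law and $a_k\to1=Pe^\xi$. The same is then true of $\prod_{i\le n}\max(1,e^{g_k(X_i)})$, which dominates $e^{W_i}$ for $i\le n$. So a crossing by time $n$ has probability $o(e^{-x_k})$. Conditioning on $W_n$ and using Lemma~\ref{lem:rw}(b), we get
\[
\limsup_ke^{x_k}p_k(n)\le\zeta\,\E_Pe^{W_n}.
\]
Since $\E_Pe^{S_n^+}=2-\E_Qe^{-S_n^+}$, Spitzer's identity \cite{sieg} reads
\[
\sum_{n\ge0}u^n\,\E_Pe^{W_n}=(1-u)^{-2}\exp\Big(-\sum_{n\ge1}\frac{u^n}{n}\E_Qe^{-S_n^+}\Big),\qquad 0<u<1.
\]
The exponential tends to $I\zeta$ as $u\uparrow1$. Hence $\inf_{n\ge1}n^{-1}\E_Pe^{W_n}\le I\zeta$. Together with \eqref{eq:thr}, this shows that for each $\epsilon>0$ there is $n$ with
\begin{equation}\label{eq:rate}
\limsup_ke^{ID_k}p_k(n)/n\le e^{\kappa(P,Q)}+\epsilon.
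\end{equation}

\emph{Step 6: Combining the critical indices.}
Denote their limits by $Q^j$. These are distinct because the $\clQ_j$ are disjoint, and they share the same $P$. Hence $\sum_je^{\kappa(P,Q^j)}\le e^K$.

Cut the time axis into blocks of length $\ell_k\sim D_k^3$, a common multiple of the integers $n$ chosen in \eqref{eq:rate}. An alarm that has not been discarded requires an interval whose score sum reaches the corresponding $x_k$. There are three kinds of such intervals.
\begin{itemize}
\item Intervals longer than $D_k^2$. Since $P_ke^{g_k/2}\to Pe^{\xi/2}<1$, Chernoff's bound shows that these are negligible.
\item Shorter intervals that cross a block boundary. They start within $D_k^2$ of the boundary. By Ville's inequality, their total probability up to time $te^{ID_k}$ is $O(D_k^2/\ell_k)\to0$.
\item Intervals within a block. Different blocks are independent. By \eqref{eq:rate}, for large $k$ each block contains such an interval with probability at most $\ell_ke^{-ID_k}(e^K+2J\epsilon)$.
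\end{itemize}
There are $\lceil te^{ID_k}/\ell_k\rceil$ blocks. The left side of \eqref{eq:exp} is therefore at least $\exp(-t(e^K+2J\epsilon))$. Letting $\epsilon\to0$ completes the proof.\hfill$\square$

\subsection{Proof of Proposition \ref{prop:fail}}
Let $\xi=\log(dQ_1/dP_1)$, extended by $\xi(\circ)=0$, and let $I_1,\rho,\beta,\zeta,\kappa_1$ be the constants of $(P_1,Q_1)$. Since $P_te^\xi=1$ for all $t$, WSB holds, and the only closest pair is $(P_\sigma,Q)$. Blanks change neither the overshoot nor the minimum of the walk. So $I=\sigma I_1$ and $\kappa(P_\sigma,Q)=\kappa_1+\log\sigma$. Put $\gamma=1/\alpha$. By Theorem~\ref{thm:main}, it suffices to show that a feasible test $\tau_h^g$, with $g=\log(dQ/dP_t)$, has delay $\Delta$ satisfying
\begin{equation}\label{eq:goal}
I\Delta\ge\log\gamma+\kappa_1-o(1).
\end{equation}
The score equals $u=\log\frac{1-\sigma}{1-t}$ on blanks and $\xi-\epsilon$ elsewhere, where $\epsilon=\log(t/\sigma)$.

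\emph{Case 1: $t\le\sigma$.}
Here $u\le0$, so replacing $u$ by zero can only hasten the alarm. Wald's identity then gives $\Delta\ge\sigma^{-1}\E_{Q_1}\tau_h^g$. The test is feasible under $P_1$, so $\E_{Q_1}\tau_h^g\ge V_{P_1,Q_1}(\alpha)$. This proves \eqref{eq:goal}.

\emph{Case 2: $t>\sigma$.}
We may assume that $\Delta=O(\log\gamma)$. Feasibility under $\delta_\circ$ gives $u\le h/(\gamma-1)$, and Wald's identity gives $h\le\Delta(u+O(1))$. Hence $h=O(\log\gamma)$, and both $u$ and $\epsilon$ are $O(\gamma^{-1}\log\gamma)$. Fix $\delta>0$.

Under $P_1$, use attempts of length $\tau_{h+\delta}^\xi$. If the interval causing that alarm has length at most $\delta/\epsilon$, then $\tau_h^g$ has stopped as well. The failure probability is at most
\[
\E_{P_1}\tau_{h+\delta}^\xi\sum_{\ell>\delta/\epsilon}(P_1e^{\xi/2})^\ell\to0.
\]
By restarting, $\gamma\le(1+o(1))\E_{P_1}\tau_{h+\delta}^\xi$. Then \eqref{eq:classic} gives $h\ge\log(\gamma I_1\zeta^2)-\delta-o(1)$.

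Under $Q$, use attempts of length $\tau_h^g$. Since $g\le\xi+u$, an attempt of length at most $\delta/u$ also stops $\tau_{h-\delta}^\xi$. By Markov's inequality the failure probability is at most $\Delta u/\delta$, so $\E_Q\tau_{h-\delta}^\xi\le\Delta+o(1)$. By \eqref{eq:classic},
\[
I\Delta\ge h-\delta+\rho-\beta-o(1)\ge\log\gamma+\kappa_1-2\delta-o(1).
\]
Since $\delta$ is arbitrary, \eqref{eq:goal} follows.\hfill$\square$

\end{document}
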